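\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,fullpage}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}\newcommand{\PP}{\mathbb P}\newcommand{\wb}{\mathbb W}
\newcommand{\hc}{\mathcal H}\newcommand{\vc}{\mathcal V}\newcommand{\fc}{\mathcal F}
\newcommand{\w}{\wedge}\newcommand{\ov}{\overline}
\newcommand{\db}{\bar\partial}\newcommand{\hess}{i\partial\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}\newcommand{\Hor}{\operatorname{Hor}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem*{theoA}{Theorem A}\newtheorem*{theoB}{Theorem B}
\newtheorem*{theoC}{Theorem C}\newtheorem*{theoD}{Theorem D}
\numberwithin{equation}{section}

\begin{document}
\title{Holomorphic convexity of the cycle spaces of twistor spaces}
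\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\T$ be the twistor space of an anti-self-dual $4$-manifold which is either non-compact, or compact with non-positive scalar curvature. No Einstein condition is assumed. We prove that the connected components of the $1$-cycle space of $\T$ are holomorphically convex, and that they are all Stein unless the base is compact, scalar-flat and locally K\"ahler. Examples show that the sign condition cannot be dropped. For a compact hyperk\"ahler manifold, we prove that all the components of all the cycle spaces of $\T$ are holomorphically convex. For a compact quaternionic K\"ahler manifold of negative scalar curvature, the component of the twistor lines is holomorphically convex, and cycles of dimension at least two move in compact families.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A twistor space $\T$ is rarely K\"ahler, and the components of its Barlet spaces $C_p(\T)$ of compact $p$-cycles need not be compact. Deschamps, Le Du and Mourougane \cite{DLM} found a weaker property. When the base is a compact anti-self-dual Einstein $4$-manifold, or a compact quaternionic K\"ahler manifold, with scalar curvature $s\le0$, the volume is a plurisubharmonic exhaustion of $C_1(\T)$. In the hyperk\"ahler case the underlying computation is due to Kaledin and Verbitsky \cite{KV}, and Verbitsky \cite{V14} showed that the spaces of rational curves in the twistor space of a K3 surface are Stein. These Einstein examples are also the twistor spaces with pluripositive metrics that appear in the more recent paper \cite{AGL}.

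A plurisubharmonic exhaustion does not by itself produce holomorphic functions. Our purpose is to obtain holomorphic convexity, to remove the Einstein and compactness assumptions in dimension four, and to treat cycles of higher dimension. All base manifolds are connected, and a \emph{component} is a connected component unless otherwise stated.

\begin{theoA}[theorems \ref{compact} and \ref{open}]
Let $\T$ be the twistor space of an anti-self-dual $4$-manifold $(M,g)$. If $M$ is compact, assume that $s\le0$. Then every component of $C_1(\T)$ is holomorphically convex. All the components are Stein, except exactly when $M$ is compact and $g$ is scalar-flat and locally K\"ahler.
\end{theoA}

Here the local K\"ahler structures are required to induce the given orientation. The starting point is that the trace-free Ricci tensor, which enters the hessian of the natural Hermitian form computed in \cite{DLM}, does not enter the hessian of its horizontal part. The vertical part can then be replaced by a closed form.

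Theorem A applies to the complement of a point in \emph{any} compact anti-self-dual manifold. So the cycles that avoid a given twistor line always form a space with Stein components; the case of the $4$-sphere is discussed in \cite{DLM}. If nothing is removed, some assumption on the curvature is needed.

\begin{theoB}[propositions \ref{hopf} and \ref{poon}]
There is a compact anti-self-dual $4$-manifold with $s>0$ for which the component of $C_1(\T)$ containing the twistor lines is not holomorphically convex. There is a simply connected one for which some component of $C_1(\T)$ has no continuous plurisubharmonic exhaustion.
\end{theoB}

We turn to higher dimensions. A cycle is \emph{horizontal} if it is tangent to the horizontal distribution of $\T$. In the Calabi family $\T\to\PP^1$ of a hyperk\"ahler manifold, this means that its irreducible components lie in fibres.

\begin{theoC}[theorem \ref{hk}]
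Let $\T$ be the twistor space of a compact, locally hyperk\"ahler manifold. For every $p\ge1$, every component of $C_p(\T)$ is holomorphically convex. It is compact if $p$ is even. The fibre of the Remmert reduction through a cycle is obtained by fixing its non-horizontal part and moving the rest among horizontal cycles.
\end{theoC}

\begin{theoD}[theorems \ref{qk-high} and \ref{qk-curves}]
Let $\T$ be the twistor space of a compact quaternionic K\"ahler manifold with $s<0$. For $p\ge2$, every component of $C_p(\T)$ is compact. The irreducible component of $C_1(\T)$ containing the twistor lines is holomorphically convex. A component of $C_1(\T)$ is Stein if and only if it contains no compact analytic subset of positive dimension.
\end{theoD}

We leave two questions open. For a quaternionic K\"ahler base with $s<0$ and dimension at least $8$, we do not prove holomorphic convexity for the non-Stein components that involve curves of genus at least $2$. For $s>0$ in dimension four, we do not know whether the irreducible component of the twistor lines always has a plurisubharmonic exhaustion.

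Our holomorphic functions are integrals of $\db$-closed forms over cycles, as in the work of Andreotti--Norguet \cite{AN}, Norguet--Siu \cite{NS} and Barlet \cite{Ba78}. The use of a strictly plurisubharmonic volume to prove the Stein property follows \cite{V14}. Sections \ref{sec:tw} and \ref{sec:cy} contain the hessian computations and a convexity criterion. We then treat hyperk\"ahler manifolds in section \ref{sec:hk}, anti-self-dual manifolds in section \ref{sec:asd}, and quaternionic K\"ahler manifolds in section \ref{sec:qk}.

\section{Preliminaries on twistor constructions}\label{sec:tw}

\subsection{Structure equations}
The manifold $(M,g)$ is either an anti-self-dual $4$-manifold, with $D=\bigwedge^+$ and $n=1$, or a quaternionic K\"ahler $4n$-manifold, with its parallel rank three bundle $D\subset\operatorname{End}(TM)$. We allow $s=0$, and for $n=1$ quaternionic K\"ahler means anti-self-dual Einstein. Set
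$$\nu=\frac{s}{4n(n+2)}.$$
The twistor space $\pi:\T\to M$ is the bundle of complex structures in $D$. It is a complex manifold \cite{AHS,Sa}, which in dimension four depends only on the conformal class of $g$. The Levi-Civita connection splits $T\T=\hc\oplus\vc$ into complex subbundles.

Locally on $\T$, choose a quaternionic triple $(I,J,K)$ in $\pi^*D$ such that $I$ is the tautological section, and write
$$\nabla I=aJ+bK,\qquad\nabla J=-aI+cK,\qquad\nabla K=-bI-cJ.$$
Define on $\T$ the forms
$$\omega=g(I\cdot,\cdot),\qquad\Omega=g(J\cdot,\cdot)+ig(K\cdot,\cdot),\qquad\theta=a+ib,\qquad\eta=\tfrac i2\theta\w\ov\theta.$$
The form $\theta$ has type $(1,0)$ and kernel $\hc$, and $\Omega$ has type $(2,0)$. The $(1,1)$-forms $\omega$ and $\eta$ are global. The natural Hermitian forms are $\wb=\omega+\lambda\eta$, where $\lambda>0$ fixes the radius of the fibres. Since the connection is torsion-free,
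\begin{equation}\label{eq:first}
d\omega=\tfrac12(\ov\theta\w\Omega+\theta\w\ov\Omega),\qquad d\Omega+ic\w\Omega=-\theta\w\omega.
\end{equation}
The usual formula for the curvature of $D$ (see \cite[chapters 13 and 14]{Be}) reads
\begin{equation}\label{eq:second}
d\theta+ic\w\theta=i\nu\Omega-i\beta,\qquad\gamma:=-dc=\eta+\nu\omega-\beta_1,
\end{equation}
with $\beta=\beta_2+i\beta_3$. In the quaternionic K\"ahler case the $\beta_j$ vanish and $\nu$ is constant. In the anti-self-dual case they are horizontal anti-self-dual $2$-forms, namely the components along $I,J,K$ of the trace-free Ricci tensor, seen in $\bigwedge^+\otimes\bigwedge^-$. The form $\gamma$ is a global closed $(1,1)$-form, and it represents $2\pi c_1(\vc)$. When $\beta=0$, the distribution $\hc$ is holomorphic and $\theta$ is a holomorphic $1$-form with values in the line bundle $T\T/\hc\simeq\vc$.

\subsection{Computation of $\hess\omega^p$}
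For a real $(k,k)$-form $\Theta$ and a decomposable vector $w\in\bigwedge^kT^{1,0}$, put $\Theta[w]=i^{-k^2}\Theta(w,\ov w)$. We write $\Theta\ge0$ if $\Theta[w]\ge0$ for all such $w$, and $\Theta>0$ if the inequality is strict for $w\ne0$.

\begin{prop}\label{hessian}
On the twistor space of any anti-self-dual $4$-manifold,
\begin{equation}\label{eq:asd}
\hess\omega=\eta\w\omega-\frac s{12}\,\omega^2.
\end{equation}
On the twistor space of a quaternionic K\"ahler manifold, for all $p\ge1$,
\begin{equation}\label{eq:qk}
\hess\omega^p=p\,\eta\w Q_p-\frac{p\nu}2\,\omega^{p-1}\w\Omega\w\ov\Omega,\qquad Q_p=\omega^p-\frac{p-1}2\,\omega^{p-2}\w\Omega\w\ov\Omega.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:first} we have $\db\omega=\frac12\theta\w\ov\Omega$. Hence
$$\hess\omega=i\,d\db\omega=\tfrac i2\big((i\nu\Omega-i\beta)\w\ov\Omega+\theta\w\ov\theta\w\omega\big).$$
The product $\beta\w\ov\Omega$ vanishes: in dimension four, $\beta$ is anti-self-dual and $\ov\Omega$ is self-dual. So $\hess\omega=\eta\w\omega-\frac\nu2\Omega\w\ov\Omega$. For $n=1$ we have $\Omega\w\ov\Omega=2\omega^2$, which gives \eqref{eq:asd}. Formula \eqref{eq:qk} follows from $i\partial\omega\w\db\omega=-\frac12\eta\w\Omega\w\ov\Omega$.
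\end{proof}

The next lemma is close to the Wirtinger-type inequality that Verbitsky used to detect trianalytic subvarieties \cite{V95}.

\begin{lemm}\label{sign}
The forms $\eta\w Q_p$ and $\omega^{p-1}\w\Omega\w\ov\Omega$ are $\ge0$. Let $P$ be a complex $(p+1)$-plane.
\begin{enumerate}
\item The form $\eta\w\omega^p$ vanishes on $P$ if and only if $P\subset\hc$.
\item If $P\not\subset\hc$, the form $\eta\w Q_p$ vanishes on $P$ if and only if $P\cap\hc$ is a quaternionic subspace.
\item If $p$ is odd, then $p\,\eta\w Q_p\ge\eta\w\omega^p$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $W\subset\hc$ be a complex $p$-plane with unitary basis $(e_j)$. On $W$,
\begin{equation}\label{eq:OO}
\omega^{p-2}\w\Omega\w\ov\Omega=4(p-2)!\sum_{j<k}|\Omega(e_j,e_k)|^2\vol_W.
\end{equation}
This gives the sign of the second form. The sum $\sum_k|\Omega(e_j,e_k)|^2$ is the squared norm of the orthogonal projection of $Je_j$ on $W$. Therefore
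$$Q_p|_W=(p-1)!\sum_j\operatorname{dist}(Je_j,W)^2\vol_W.$$
This is non-negative, and it vanishes exactly when $JW=W$. If $p$ is odd, we can take $e_1$ in the kernel of $\Omega|_W$; then $Je_1\perp W$ and $pQ_p\ge\omega^p$ on $W$. Finally, let $P=W\oplus\C e$ with $W=P\cap\hc$. For a horizontal $(p,p)$-form $Q$, the value of $\eta\w Q$ on $P$ is a fixed positive multiple of $|\theta(e)|^2$ times the value of $Q$ on $W$.
\end{proof}

In the quaternionic K\"ahler case, $d\eta=-\nu\,d\omega$ and $\eta\w d\omega=0$. So $p\,\eta\w\omega^{p-1}+\nu\omega^p$ is closed, and
\begin{equation}\label{eq:vol}
\wb^p=(1-\lambda\nu)\,\omega^p+\text{a closed form}.
\end{equation}

\section{Preliminaries on cycle spaces}\label{sec:cy}

\subsection{Integration on cycles}
Let $X$ be a Hermitian manifold, and let $C_p(X)$ be the reduced complex space of its compact effective $p$-cycles \cite{Ba75}. Sums and direct images of cycles are holomorphic, and the support $|C|$ depends continuously on $C$. The cycles of bounded volume supported in a given compact set form a relatively compact subset \cite{Li}, and the volumes of the non-zero ones are bounded below.

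For a smooth $(p,p)$-form $\alpha$, put $F_\alpha(C)=\int_C\alpha$. This function is continuous. It is locally constant if $d\alpha=0$, and holomorphic if $\db\alpha=0$ \cite{AN,BV}. We write psh for plurisubharmonic. By \cite{FN}, a continuous function on a complex space is psh if it is subharmonic along all holomorphic discs. We also use Narasimhan's theorem that a complex space with a continuous strongly psh exhaustion is Stein (see \cite[theorem 6.1]{FN}).

Let $(C_t)_{t\in\Delta}$ be a holomorphic disc in $C_p(X)$, with graph $G\subset\Delta\times X$. Direct image by $G\to\Delta$ commutes with $\partial$ and $\db$. By Fubini's theorem we get, up to constants that depend only on $p$ (a positive one in the second formula),
\begin{equation}\label{eq:var}
\frac{\partial F_\alpha}{\partial t}=\int_{C_t}\partial\alpha(v\w N,\ov v)\,d\!\vol,\qquad
\frac{\partial^2F_\alpha}{\partial t\,\partial\bar t}=\int_{C_t}(\hess\alpha)[v\w N]\,d\!\vol.
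\end{equation}
Here $v$ is a unit $p$-vector tangent to $C_t$, and $N$ is the $X$-component of a $(1,0)$-lift of $\partial/\partial t$ to $G$. The identities hold as distributions, and their right-hand sides are locally integrable. In particular, $F_\alpha$ is psh if $\hess\alpha\ge0$. By lemma \ref{sign} and \eqref{eq:vol}, the volume is psh on every $C_p(\T)$ when $M$ is quaternionic K\"ahler with $s\le0$.

Fix a real $(p,p)$-form $\alpha$ with $\Theta=\hess\alpha\ge0$. Let $\xi$ be a smooth $\db$-closed $(p,p)$-form on an open set $X'\subset X$. We call $\xi$ \emph{controlled} if, locally on $X'$, there is a constant $k$ such that
$$|\partial\xi(w,\ov v)|^2\le k\,\Theta[w]\,|v|^2$$
for all decomposable $w\in\bigwedge^{p+1}T^{1,0}$ and $v\in\bigwedge^pT^{1,0}$. Formulas \eqref{eq:var} and the Cauchy--Schwarz inequality give the following.

\begin{lemm}\label{control}
If $\xi$ is controlled, then on each relatively compact open subset of $C_p(X')$ the function $F_\alpha-\eps|F_\xi|^2$ is psh for some $\eps>0$.\qed
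\end{lemm}

Most of the forms $\xi$ that we need are local. Let $\Gamma$ be an irreducible component of a cycle $C_0$, let $x\in\Gamma$ be a smooth point of $|C_0|$, and let $\phi$ be a holomorphic $p$-form near $x$. Choose a small coordinate polydisc $U\times B$ centred at $x$, with coordinates $(y,z)$, whose closure meets $|C_0|$ in $\ov U\times\{0\}$. For a polynomial $P$ and $\rho\in C^\infty_c(U)$, consider
$$\xi=P(z)\,\rho(y)\,\phi\w d\ov y_1\w\dots\w d\ov y_p.$$
Extended by zero, this is a $\db$-closed form on $X\setminus(\ov U\times\partial B)$. We call these forms the \emph{test forms} of $(x,\phi)$.

\begin{lemm}\label{test}
Let $C$ be a cycle that avoids $\ov U\times\partial B$. Suppose that $F_\xi(C)=F_\xi(C_0)$ for all the test forms of $(x,\phi)$. Then $\phi$ vanishes on each branch of $C$ in $U\times B$ other than $U\times\{0\}$. If $\phi|_\Gamma\not\equiv0$, then $\Gamma$ has the same multiplicity in $C$ as in $C_0$.
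\end{lemm}

\begin{proof}
The cycle $C$ is a branched cover of $U$. Near a general $y$ it consists of distinct graphs $z=z_j(y)$ with multiplicities $m_j$, and $\phi$ restricts on them to $a_j(y)\,dy_1\w\dots\w dy_p$. Let $m$ and $a(y)$ be the corresponding data for $C_0$. The hypothesis says that $\sum m_ja_j(y)P(z_j(y))=m\,a(y)P(0)$ for all $P$. Since polynomials separate points, the lemma follows.
\end{proof}

\subsection{A criterion for holomorphic convexity}

\begin{prop}\label{criterion}
Let $S\subset C_p(X)$ be a closed analytic subset. Let $\psi$ be a continuous psh function on $S$, possibly zero, such that $\varphi=F_\alpha+\psi$ is an exhaustion of $S$. Assume that each point of $S$ lies in a compact connected analytic subset $Z\subset S$ with the following property.
\begin{itemize}
\item[$(*)$] Let $(C_t)$ be a germ of holomorphic disc in $S$ with $C_0\in Z$. Suppose that $F_\xi(C_t)$ is constant for every controlled form $\xi$ defined near the union of the supports of the cycles of $Z$. Then $C_t\in Z$ for small $t$.
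\end{itemize}
Then $S$ is holomorphically convex, and the sets $Z$ are the fibres of its Remmert reduction. If they are points, $S$ is Stein.
\end{prop}

\begin{proof}
\emph{Local reductions.} The functions $F_\xi$ in $(*)$ are holomorphic near $Z$ and constant on $Z$. For $C\in Z$, the germs $F_\xi-F_\xi(C)$ generate an ideal of the Noetherian ring $\mathcal O_{S,C}$. By $(*)$ and curve selection, its zero set is the germ of $Z$. As $Z$ is compact, finitely many $F_\xi$ give a map $h$ to $\C^m$ such that $Z$ is open in a fibre of $h$.

Take a relatively compact neighbourhood $U_1$ of $Z$ whose closure meets this fibre only in $Z$. Take a ball $W$ around $h(Z)$ that avoids $h(\partial U_1)$, and set $U=U_1\cap h^{-1}(W)$. Then $h:U\to W$ is proper. By lemma \ref{control} we may rescale $h$ so that $\varphi-|h|^2$ is psh on $U$. Let $U\to Y_U\xrightarrow{h'}W$ be the Stein factorisation.

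\emph{Gluing.} Let $R\subset S$ be a compact connected analytic set that meets a fibre $Z_1$ of $U\to Y_U$. The function $\varphi$ is constant on $R$. So $-|h|^2$ is psh on $R\cap U$, and $h$ is locally constant there. Thus $R\cap Z_1$ is open and closed in $R$, and $R\subset Z_1$.

The fibres of $U\to Y_U$ are therefore the maximal compact connected analytic subsets of $S$ that meet $U$. In particular they do not depend on $h$. Let $r:S\to Y$ be the quotient that collapses these subsets. Each of them has a basis of saturated neighbourhoods, so $Y$ is Hausdorff. The ringed space $(Y,r_*\mathcal O_S)$ is covered by the complex spaces $Y_U$, and $r$ is proper. It remains to show that $Y$ is Stein.

We have $\varphi=\varphi'\circ r$, where $\varphi'$ is a continuous exhaustion of $Y$. Since $r$ is proper and surjective, every germ of disc in $Y$ lifts to $S$ after a base change $t\mapsto t^k$. Hence $\varphi'$ is psh on $Y$, and $\varphi'-|h'|^2$ is psh on $Y_U$.

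\emph{Strong plurisubharmonicity.} Let $y\in Y_U$. As $h'$ is finite, $y$ has a neighbourhood $V$ that is proper over a ball $W'\subset W$ and is embedded in a bounded domain with coordinates $z$. Choose a real function $\chi\in C_c^\infty(W')$ equal to $1$ near $h'(y)$. The function $u=\chi(h')^2|z|^2$ has compact support in $V$. The Cauchy--Schwarz inequality gives, along every disc,
$$\hess u\ge\tfrac12\chi(h')^2\,\hess|z|^2-k\,\hess|h'|^2$$
for a fixed constant $k$. So for small $\eps>0$, the function $\varphi'+\eps u$ is psh on $Y$ and strongly psh near $y$. Cover $Y$ by countably many such neighbourhoods, with $\eps_ju_j\le1$. Then $\sum_{j\ge1}2^{-j}(\varphi'+\eps_ju_j)$ is a continuous strongly psh exhaustion of $Y$.
\end{proof}

\begin{lemm}\label{strict}
If $\Theta>0$, then $(*)$ holds when $Z$ is a point.
\end{lemm}

\begin{proof}
All test forms are controlled. Lemma \ref{test}, applied at one point of each irreducible component of $C_0$, shows that $C_t-C_0$ is effective. Its volume tends to $0$, so it vanishes for small $t$.
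\end{proof}

\section{Calabi families of hyperk\"ahler manifolds}\label{sec:hk}

\subsection{Horizontal cycles}\label{ssec:hor}
In this subsection $M$ is a compact quaternionic K\"ahler manifold with $s\le0$. We take $\alpha=\omega^p$. By \eqref{eq:vol}, $F_\alpha$ is an exhaustion of each component of $C_p(\T)$. We denote by $\theta_0$ a local holomorphic $1$-form with kernel $\hc$. When $s=0$ the bundle $D$ is flat, $\hc$ is integrable, and we choose $\theta_0$ closed.

\begin{lemm}\label{hor}
The horizontal cycles form a closed analytic subset $\Hor_p\subset C_p(\T)$, whose components are compact. Suppose that $p$ is odd, and let $A$ be the union of the supports of the cycles of one component. Then $A$ is a compact analytic set, and all its subvarieties are horizontal.
\end{lemm}

\begin{proof}
The set $\Hor_p$ is closed, as the zero set of $F_{\eta\w\omega^{p-1}}$. Near $C_0\in\Hor_p$, choose a polydisc as in lemma \ref{test} on each irreducible component of $C_0$. Every irreducible component of a cycle close to $C_0$ meets one of these polydiscs. Otherwise a sequence of such irreducible components would converge to a non-zero cycle, supported in $|C_0|$ and missing the polydiscs. So $\Hor_p$ is locally the common zero set of the $F_\xi$, where $\xi$ runs over the test forms with $\phi=\theta_0\w\phi'$ and $\phi'$ holomorphic.

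By \eqref{eq:first},
\begin{equation}\label{eq:dp}
\partial\omega^p=\tfrac p2\,\ov\theta\w\Omega\w\omega^{p-1}.
\end{equation}
This vanishes on $(v\w N,\ov v)$ when $v$ is horizontal. By \eqref{eq:var}, $F_\alpha$ is constant along discs in $\Hor_p$. So the volume is locally constant on $\Hor_p$, and the components are compact. The set $A$ is analytic by Remmert's theorem.

Let $p$ be odd. The second formula of \eqref{eq:var} and lemma \ref{sign}(3) show that $\eta\w\omega^p$ vanishes on the graph of every disc in $\Hor_p$. At a general point of this graph, the image of the tangent space is either a $(p+1)$-plane, horizontal by lemma \ref{sign}(1), or the tangent space of the cycle. So $\theta_0$ vanishes on the graph of every disc, and hence on the regular part of $A$. Each subvariety of $A$ is dominated by a subvariety of a resolution of $A$, so $\theta_0$ vanishes on it too.
\end{proof}

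Write a cycle as $C=C'+C''$, where $C''$ is the sum of its horizontal irreducible components. Let $Z''$ be the component of $\Hor_p$ through $C''$, and set
$$Z_C=C'+Z''.$$
This is a compact connected analytic subset of $C_p(\T)$.

\begin{lemm}\label{fix}
Assume that $s=0$ and $p$ is odd, or that $s<0$ and $p=1$. Then the test forms with $\phi=\theta_0\w\phi'$ are controlled. Let $(C_t)$ be a disc with $C_0\in Z_C$, along which $F_\xi$ is constant for all the controlled forms defined near the supports of the cycles of $Z_C$. Then $C_t=C'+E_t$ for small $t$, where $E_t$ is effective and $E_0\in Z''$.
\end{lemm}

\begin{proof}
Write the test form as $\xi=\theta_0\w\kappa$. Then $\partial\xi=d\theta_0\w\kappa-\theta_0\w\partial\kappa$. A decomposable $(p+1)$-vector can be written $w=e\w w'$ with $w'$ horizontal. The value on $(w,\ov v)$ of a multiple of $\theta$ is $O(|\theta(e)|\,|w'|\,|v|)$, while $(\eta\w\omega^p)[w]$ is a positive constant times $|\theta(e)|^2|w'|^2$. As $\Theta\ge\eta\w\omega^p$, this settles the case $s=0$. If $s<0$ and $p=1$, then $d\theta_0$ is a multiple of $\Omega$ modulo $\theta$ by \eqref{eq:second}. This term is bounded by means of $\Theta\ge\frac{|\nu|}2\Omega\w\ov\Omega$.

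Let $A$ be the union of the supports of the cycles of $Z''$. By lemma \ref{hor}, no irreducible component $\Gamma$ of $C'$ lies in $A$. Choose on each $\Gamma$ a polydisc whose closure avoids $A$, and a form $\phi'$ such that $\theta_0\w\phi'$ is non-zero on $\Gamma$. The corresponding test forms are defined near $|C'|\cup A$, and lemma \ref{test} gives the result.
\end{proof}

\subsection{Convexity of the cycle spaces}

\begin{theo}\label{hk}
Let $M$ be a compact quaternionic K\"ahler manifold with $s=0$, that is, a compact locally hyperk\"ahler manifold. Every component $S$ of $C_p(\T)$ is holomorphically convex, and the fibres of its Remmert reduction are the sets $Z_C$. If $p$ is even, $S$ is compact.
\end{theo}

\begin{proof}
Let $p$ be even. The form $\hess\omega^{p-1}\ge\eta\w\omega^{p-1}$ is exact, so its integral over any $p$-cycle is zero. By lemma \ref{sign}(1) all $p$-cycles are horizontal, and lemma \ref{hor} concludes.

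Let $p$ be odd. By the Cheeger--Gromoll theorem \cite[6.67]{Be}, a finite cover of $M$ is the Riemannian product of a flat torus and a simply connected manifold. Its holonomy group is connected, so it acts trivially on the flat bundle $D$. A finite Galois cover of $M$ is thus hyperk\"ahler. Its Calabi family descends to a holomorphic map $f$ from $\T$ to a finite quotient of $\PP^1$. An irreducible subvariety is horizontal if and only if $f$ is constant on it.

We check $(*)$ for $Z_C$. By lemma \ref{fix}, $C_t=C'+E_t$, and $f(|E_0|)$ is finite. For small $t$, the compact analytic set $f(|E_t|)$ is not the whole curve, so it is finite. Thus $E_t$ is horizontal, and $E_t\in Z''$ by continuity. Proposition \ref{criterion} applies.
\end{proof}

\section{Twistor spaces of anti-self-dual $4$-manifolds}\label{sec:asd}

In this section $(M,g)$ is an anti-self-dual $4$-manifold and $p=1$. By lemma \ref{sign}(1), the form $\eta\w\omega\ge0$ vanishes only on the planes $\hc$. So \eqref{eq:asd} gives $\hess\omega>0$ wherever $s<0$. Over a compact subset of $M$, the form $\gamma+k\omega$ is positive definite for large $k$, and $\gamma$ is closed.

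\subsection{Hermitian forms with positive hessian}
When $s=0$, we distinguish three cases according to the restricted holonomy group of $\bigwedge^+$.
\begin{itemize}
\item It is $SO(3)$. Then $g$ is not locally K\"ahler.
\item It is $SO(2)$. Then $\bigwedge^+$ contains a parallel line bundle. The complex structures in this line form a smooth horizontal surface $A\subset\T$, which is a double cover of $M$, possibly disconnected. The form $\omega|_A$ is K\"ahler.
\item It is trivial. Then $g$ is locally hyperk\"ahler.
\end{itemize}

\begin{prop}\label{metrics}
Let $M$ be compact with $s\le0$. If $s\not\equiv0$, or if $s\equiv0$ and the restricted holonomy of $\bigwedge^+$ is $SO(3)$, then $\T$ carries a Hermitian form $\alpha$ with $\hess\alpha>0$. If $s\equiv0$ and this group is $SO(2)$, then $\T$ carries a Hermitian form $\alpha$ such that
$$(\hess\alpha)[w]\ge\eps\operatorname{dist}(\cdot,A)^2\,|w|^2$$
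for some $\eps>0$.
\end{prop}

\begin{proof}
If $s\not\equiv0$, the first eigenvalue of the conformal Laplacian is negative. Its eigenfunction gives a conformal metric with $s<0$, and we take $\alpha=\gamma+k\omega$ for that metric.

Let $s\equiv0$. We look for $\alpha=\eta+(f+k)\omega$, where $f$ is a function on $\T$ and $k$ is a large constant. Then
$$\hess\alpha=\Psi+k\,\eta\w\omega,\qquad\Psi=\hess(\eta+f\omega).$$
We compute $\Psi$ on $\hc$. By \eqref{eq:second}, $\db\eta=\frac12\beta\w\ov\theta$, and so
\begin{equation}\label{eq:eta}
\hess\eta=\tfrac i2(d\beta+ic\w\beta)\w\ov\theta-\tfrac12\beta\w\ov\beta.
\end{equation}
On $\hc$ this equals $\frac12q\vol_g$, where $q=|\beta_2|^2+|\beta_3|^2$.

The forms $d\omega$ and $\hess\omega$ vanish on $\hc$, so $\hess(f\omega)=\hess f\w\omega$ on $\hc$. Fix $(m,I)\in\T$. Take an orthonormal frame near $m$ that is parallel at $m$, with $e_2=Ie_1$ and $e_4=Ie_3$ at $m$, and let $X_j$ be its horizontal lift. Write $d^cf$ for minus the composite of $df$ with the complex structure, so that $dd^cf=2\hess f$. At $(m,I)$,
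$$dd^cf(X_1,X_2)+dd^cf(X_3,X_4)=\sum X_j^2f-d^cf\big([X_1,X_2]+[X_3,X_4]\big).$$
The sum of the two brackets is vertical. It is also killed by $\theta$, because of \eqref{eq:second} and $\beta\w\omega=0$. So it is zero. With $\Delta_\hc f=\sum X_j^2f$, we obtain
$$\Psi|_\hc=\tfrac12(q+\Delta_\hc f)\vol_g.$$

The function $q$ is the restriction to $\T$ of a non-negative quadratic form on the bundle $\bigwedge^+$. On such functions, $\Delta_\hc$ acts as $-\nabla^*\nabla$. Let $q_0$ be the $L^2$-projection of $q$ onto the parallel quadratic forms. We can solve $\nabla^*\nabla f=q-q_0$, and then $\Psi|_\hc=\frac12q_0\vol_g$.

If the restricted holonomy is $SO(3)$, then $q\not\equiv0$ and $q_0$ is a positive constant on $\T$. By compactness, $\Psi+k\,\eta\w\omega>0$ for large $k$.

Suppose that it is $SO(2)$, and let $e$ be a local unit section of the parallel line. The curvature of $\bigwedge^+$ takes its values in this line. So $\beta=z\beta_0$, where $\beta_0$ comes from $M$ and $z=\langle e,J\rangle+i\langle e,K\rangle$. The function $\delta=|z|^2$ is a parallel quadratic form, comparable to $\operatorname{dist}(\cdot,A)^2$, and $q=|\beta_0|^2\delta$. We may therefore take $f=f_0\delta$, with $f_0$ a function on $M$. Then $q_0=q_1\delta$, where $q_1>0$ is the mean value of $|\beta_0|^2$.

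At the points of $A$, formula \eqref{eq:eta} gives
$$\Psi=\tfrac i2\,dz\w\beta_0\w\ov\theta+f_0\,\hess|z|^2\w\omega.$$
There $dz$ vanishes on $TA=\hc$, so $\Psi$ is a multiple of $\eta$. Split $w=w_0+w_1$ along $\bigwedge^2\hc\oplus(\hc\otimes\vc)$. We get, with positive constants $k_1$ and $k_2$,
$$\Psi[w]\ge k_1\delta|w_0|^2-k_2\sqrt\delta\,|w_0||w_1|-k_2|w_1|^2.$$
Since $(\eta\w\omega)[w]$ is a positive constant times $|w_1|^2$, a large $k$ gives the inequality.
\end{proof}

\subsection{Curves near the horizontal surface}
Assume that $M$ is compact, that $s\equiv0$, and that the restricted holonomy of $\bigwedge^+$ is $SO(2)$. Curves of $A$ may deform out of $A$, and we need functions that detect this. We adapt the construction of Andreotti and Norguet \cite{AN}. Put $\fc=\Omega^1_\T(-2A)$. A $(0,1)$-form with values in $\fc$ is in particular a $(1,1)$-form.

\begin{lemm}\label{detect}
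Let $(E_t)_{t\in\Delta}$ be a disc in $C_1(\T)$ with $|E_0|\subset A$. Suppose that $F_\xi(E_t)$ is constant near $t=0$ for every $\db$-closed $\fc$-valued $(0,1)$-form $\xi$ defined near $A$. Then $|E_t|\subset A$ for small $t$.
\end{lemm}

\begin{proof}
\emph{Neighbourhoods of $A$.} The normal bundle of $A$ is $\vc|_A$. On each component of $A$, the form $\gamma=-\beta_1$ is closed, anti-self-dual and not identically zero. For small $\eps>0$, the form $\omega'=\omega+\eps\gamma$ is K\"ahler on $A$, and $\int\gamma\w\omega'=\eps\int\gamma^2<0$ on each component. So the normal bundle has a Hermitian metric whose curvature has negative $\omega'$-trace everywhere. Extend it to a metric on $\mathcal O(A)$, and let $\sigma$ be the section that defines $A$.

Near $A$, the Levi form of $\log|\sigma|^2$ has a positive eigenvalue on the complex tangent spaces of its level sets, since these spaces tend to $TA$. For small $r$, the set $U_r=\{|\sigma|<r\}$ thus has an exhaustion whose Levi form has two positive eigenvalues outside a compact set. By Andreotti--Grauert \cite{AG}, the space $H^2(U_r,\fc)$ is finite-dimensional.

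\emph{A point of contact.} Suppose that the conclusion fails, and put $\mu(t)=\max_{|E_t|}|\sigma|$. Choose a small $r>0$ less than some value of $\mu$. Let $\Delta'$ be the component of $\{\mu<r\}$ that contains $0$. It has a boundary point $t_0\in\Delta$, and there is a point $x\in|E_{t_0}|$ with $|\sigma(x)|=\mu(t_0)=r$.

The positive Levi eigenvalue provides a germ of smooth curve $L$ through $x$ such that $|\sigma|>r$ on $L\setminus\{x\}$. Choose coordinates on a small ball $B$ centred at $x$, away from $A$, with $L=\{z_1=z_2=0\}$. No branch of $E_{t_0}$ lies in $L$. After adding a general multiple of $z_2$ to $z_1$ and shrinking $B$, we may assume that
\begin{equation}\label{eq:cone}
|z_1|>2\eps|z_2|\quad\text{on }|E_{t_0}|\cap\ov B\setminus\{x\}
\end{equation}
for some $\eps>0$. For $t$ near $t_0$, the intersection of $E_t$ with $\{z_1=0\}$ in $B$ is then an analytic family of $0$-cycles $y_1(t)+\dots+y_l(t)$, equal to $l\,x$ at $t_0$, with $l\ge1$.

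\emph{Forms with a pole along $L$.} Let $\kappa$ be a rotation invariant $(1,1)$-form on $\C$ of integral $1$, with compact support in the disc of radius $\eps$. For a polynomial $P$, the form
$$\xi_P^0=P(1/z_2)\,(z_1/z_2)^*\kappa$$
is smooth and $\db$-closed on $B\setminus L$. Choose $\chi\in C_c^\infty(B)$ equal to $1$ near $x$. Choose $r'>r$ so close to $r$ that $L\cap\operatorname{supp}d\chi$ avoids $\ov U_{r'}$. Then $\db\chi\w\xi^0_P$ extends by zero to a smooth $\db$-closed $\fc$-valued $(0,2)$-form on $U_{r'}$. For $P$ in a subspace $\mathcal P$ of finite codimension, it equals $\db R_P$, with $R_P$ smooth on $U_{r'}$ and $\fc$-valued.

For $P\in\mathcal P$, the form $\xi_P=\chi\xi_P^0-R_P$ is $\db$-closed on $U_r$. The function $F_{\xi_P}(E_t)$ is holomorphic on $\Delta'$, and so it is constant by hypothesis. Let $t\in\Delta'$ tend to $t_0$. The integral of $R_P$ over $E_t$ stays bounded. By \eqref{eq:cone}, $E_t$ meets the support of $\xi_P^0$ only near $x$, where $\chi=1$. As $E_t$ avoids $L$, the map $z_1/z_2$ makes this part of $E_t$ a branched cover of the disc of radius $\eps$. The trace of $P(1/z_2)$ under this cover is holomorphic, and the mean value property gives
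$$\int_{E_t}\chi\xi^0_P=\sum_{j=1}^lP\big(1/z_2(y_j(t))\big).$$
The right-hand side is meromorphic in $t$ near $t_0$. We have shown that it has no pole at $t_0$ when $P\in\mathcal P$.

Consequently the polar parts of the power sums $\sum_jz_2(y_j(t))^{-k}$, $k\ge1$, span a finite-dimensional space. Their orders are at most some integer $d$. Newton's identities for the $l$ numbers $z_2(y_j(t))^{-k}$ then give $|z_2(y_j(t))|^{-k}=O(|t-t_0|^{-d})$ for every $k$. On the other hand $z_2(y_j(t))=O(|t-t_0|^{1/l})$. This is a contradiction for $k>ld$.
\end{proof}

\subsection{Convexity of the $1$-cycle space: compact manifolds}

\begin{theo}\label{compact}
Let $M$ be compact with $s\le0$. Every component of $C_1(\T)$ is holomorphically convex. They are all Stein if and only if $g$ is not both scalar-flat and locally K\"ahler.
\end{theo}

\begin{proof}
If $g$ is not both scalar-flat and locally K\"ahler, proposition \ref{metrics} gives a Hermitian form $\alpha$ with $\hess\alpha>0$. The volume $F_\alpha$ is an exhaustion. By lemma \ref{strict} and proposition \ref{criterion}, the components are Stein.

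If $g$ is locally hyperk\"ahler, theorem \ref{hk} gives holomorphic convexity. On a finite hyperk\"ahler cover, take an integral class of positive square. Its self-dual harmonic part is a positive multiple of one of the K\"ahler forms. For the corresponding complex structure the class has type $(1,1)$, so this fibre of the Calabi family is projective. A pencil on it gives a compact curve in $C_1(\T)$, and some component is not Stein.

There remains the case of restricted holonomy $SO(2)$. Take $\alpha$ as in proposition \ref{metrics}. Write a cycle as $C'+C''$, where $C''$ is the sum of the irreducible components contained in $A$. The component $Z''$ of $C_1(A)$ through $C''$ is compact, because $A$ is K\"ahler. We check $(*)$ for $Z=C'+Z''$.

Test forms supported away from $A$ are controlled. So lemma \ref{test} gives $C_t=C'+E_t$, where $(E_t)$ is a disc of effective cycles and $E_0\in Z''$. Every $\db$-closed $\fc$-valued $(0,1)$-form $\xi$ is controlled too, since $|\partial\xi|=O(\operatorname{dist}(\cdot,A))$. Let such a form $\xi$ be given near $A$. The set $A\cap|C'|$ is finite. The Mayer--Vietoris sequence of the closed sets $A$ and $|C'|$, for the restrictions of the sheaf $\fc$, therefore shows that the class of $\xi$ extends to a neighbourhood of $A\cup|C'|$. Let $\tilde\xi$ be a Dolbeault representative of the extension. For small $t$,
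$$F_{\tilde\xi}(C_t)=F_{\tilde\xi}(C')+F_\xi(E_t).$$
So $F_\xi(E_t)$ is constant near $0$. By lemma \ref{detect}, $E_t$ lies in $A$, and hence in $Z''$. Proposition \ref{criterion} gives holomorphic convexity.

Finally, a holomorphic $2$-form on $A$ is self-dual and harmonic. It is thus parallel, by the Weitzenb\"ock formula with $W^+=0$ and $s=0$. A non-zero one would make $\bigwedge^+$ flat. So the K\"ahler surface $A$ has $h^{2,0}=0$ and is projective. A pencil on $A$ shows that some component of $C_1(\T)$ is not Stein.
\end{proof}

\subsection{Convexity of the $1$-cycle space: non-compact manifolds}

\begin{theo}\label{open}
If $M$ is not compact, every component $S$ of $C_1(\T)$ is Stein.
\end{theo}

\begin{proof}
By Greene--Wu \cite{GW}, $M$ has a smooth exhaustion function $f$ with $\Delta f=\operatorname{tr}\nabla df>0$. After a small perturbation, $f$ is a Morse function. The scalar curvature of $e^{2u}g$ is $e^{-2u}(s-6\Delta u-6|du|^2)$. It is negative when $u$ is a convex, sufficiently fast increasing function of $f$. We define $\omega$ and $\gamma$ with this new metric, so that $\hess\omega>0$. We now build a psh function that keeps cycles in compact subsets of $\T$.

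\emph{Removing the critical points.} At each critical point $m$, the Hessian of $f$ has a positive direction. Let $\Phi$ be a diffeomorphism of $M$, supported in small disjoint balls around the critical points, which near each of them is a small translation in such a direction. Then $f(\Phi^{\pm1}(m))>f(m)$. Put $f_1=f$, $f_2=f\circ\Phi$ and $\varrho=\max(f_1,f_2)$. The function $\varrho$ is an exhaustion, and $df_j\ne0$ wherever $f_j=\varrho$.

\emph{The Levi form.} Consider $f_j$ as a function on $\T$, at a point $(m,I)$ where $df_j\neq0$. Let $U\in\vc$ be seen as an endomorphism of $T_mM$, and let $X$ be a horizontal lift. The Levi form vanishes on $\vc$, and $dd^cf_j(U,X)=-df_j(UX)$. The vector $X=J\nabla f_j$ lies in $\ker\partial f_j$, and $df_j(JX)\ne0$. So the Levi form has signature $(1,1)$ on $\ker\partial f_j=\vc\oplus\C X$, as observed by LeBrun \cite{LB}.

We can therefore choose a positive, convex, increasing function $\chi$, with $\chi''/\chi'$ so large that the Levi form of $h_j=\chi(f_j)$ has two positive eigenvalues wherever $f_j=\varrho$. Following \cite{NS,Ba78}, set
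$$\psi(C)=\max_{|C|}\chi(\varrho\circ\pi).$$

\emph{The function $\psi$ is psh.} It is continuous. Let $(C_t)$ be a disc, let the maximum on $|C_0|$ be attained at $x$, and choose $j$ with $\psi(C_0)=h_j(x)$. There is a germ of smooth surface $\Sigma$ through $x$ on which $h_j$ is strictly psh. By the maximum principle, $x$ is isolated in $\Sigma\cap|C_0|$. So the graph of the disc meets $\Delta\times\Sigma$ in a curve which is finite over $\Delta$ near $(0,x)$. A branch of this curve gives a holomorphic map $\tau\mapsto x(\tau)\in\Sigma\cap|C_{\tau^k}|$ with $x(0)=x$. The function $h_j(x(\tau))$ is subharmonic. It is at most $\psi(C_{\tau^k})$, with equality at $\tau=0$. This proves the mean value inequality on small circles.

On a sublevel set of $F_\omega+\psi$ in $S$, the cycles lie over a compact subset of $M$. There $\gamma+k\omega$ is positive definite for some $k$. As $F_\gamma$ is constant on $S$, their volumes are bounded. So $F_\omega+\psi$ is an exhaustion of $S$, and we conclude by lemma \ref{strict} and proposition \ref{criterion}.
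\end{proof}

\subsection{Positive scalar curvature}

\begin{prop}\label{hopf}
Let $q=e^{i\vartheta}$ with $\vartheta/\pi$ irrational. Let $M$ be the quotient of $\mathbb H\setminus\{0\}$ by $x\mapsto2qx$, with the metric $|dx|^2/|x|^2$, which is conformally flat with $s=6$. The component $S$ of $C_1(\T)$ containing the twistor lines is not holomorphically convex.
\end{prop}

\begin{proof}
The twistor space of $\mathbb H\setminus\{0\}$ is the set of points $[v:w]\in\PP(\C^2\oplus\C^2)$ with $v\neq0$ and $w\ne0$. Its projection $x$ satisfies $|x|=|w|/|v|$. The deck transformation acts on $w$ by $\Lambda=\operatorname{diag}(2q,2\ov q)$. The lines $\{w=Gv\}$, for $G\in GL_2(\C)$, include the twistor lines. Their images define a holomorphic map $GL_2(\C)\to S$, invariant under $G\mapsto\Lambda G$.

No non-constant Laurent monomial on the diagonal torus is invariant under $\Lambda$. So every holomorphic function on $S$ is constant on the image of this torus. On the line given by $G=\operatorname{diag}(t,1)$, with $t>1$, the function $|x|$ takes all values in $[1,t]$. This line crosses about $\log_2t$ fundamental domains, and Lelong's lower bound for the area shows that its volume tends to infinity with $t$. The holomorphic hull of a point is therefore not compact.
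\end{proof}

Poon \cite{Po} constructed self-dual metrics with $s>0$ on $\C P^2\#\C P^2$. Their twistor spaces are small resolutions of intersections of two quadrics in $\PP^5$ with four nodes, the resolution being given by $|-\frac12K_\T|$. We reverse the orientation to fit our convention.

\begin{prop}\label{poon}
For these metrics, some component of $C_1(\T)$ has no continuous psh exhaustion.
\end{prop}

\begin{proof}
Let $E$ be an exceptional curve, and let $\ov E$ be its image by the real structure. Both have degree zero against $c_1(\T)$. The real structure covers the identity of $M$ and reverses the orientation of curves, so $\pi_*[E+\ov E]=0$. Since $H^2(\T,\Q)=\Q\,c_1(\T)\oplus\pi^*H^2(M,\Q)$, the cycle $E+\ov E$ is rationally homologous to zero.

Blow up the four exceptional curves. The result $\widehat\T$ is the blow-up of the nodes, so it is projective, and it is rationally connected because of the twistor lines. After adding multiples of the contracted fibres, a multiple of $E+\ov E$ lifts to a cycle homologous to zero on $\widehat\T$. On a rationally connected projective manifold, such a cycle of codimension two has a multiple that is algebraically equivalent to zero \cite[theorem 1]{BS}.

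Pushing forward, we find $m\ge1$, an effective cycle $R$, and a compact connected analytic set $Z\subset C_1(\T)$ that contains $R$ and $R+m(E+\ov E)$. The translates $Z+jm(E+\ov E)$, for $j\ge0$, form a connected chain of compact analytic sets. A psh function is constant on this chain, while the volume is unbounded on it.
\end{proof}

\section{Twistor spaces of quaternionic K\"ahler manifolds}\label{sec:qk}

Here $M$ is a compact quaternionic K\"ahler manifold with $s<0$. We keep the notation of subsection \ref{ssec:hor}.

\subsection{Cycles of dimension at least two}

\begin{theo}\label{qk-high}
For $p\ge2$, the volume is locally constant on $C_p(\T)$, and all the components are compact.
\end{theo}

\begin{proof}
Let $P$ be the tangent space of a $p$-cycle at a smooth point. We claim that $P\subset\hc$ or $P\supset\vc$. The form $\hess\omega^{p-1}\ge0$ is exact, so it vanishes on the cycle. Both terms of \eqref{eq:qk} then vanish on $P$. Suppose that $P\not\subset\hc$. By lemma \ref{sign}(2), $P\cap\hc$ is a quaternionic subspace, and it is non-zero. If $P$ did not contain $\vc$, it would project isomorphically onto a $p$-plane of $\hc$ on which $\Omega\ne0$. By \eqref{eq:OO}, the second term of \eqref{eq:qk} would be positive on $P$. This proves the claim.

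In both cases the form \eqref{eq:dp} vanishes on $(v\w N,\ov v)$, where $v$ spans $P$. In the first case this is due to the factor $\ov\theta$. In the second, $v\w N$ has a vertical factor, whereas $\Omega\w\omega^{p-1}$ is horizontal of type $(p+1,p-1)$. By \eqref{eq:var} and \eqref{eq:vol}, the volume is constant along every disc.
\end{proof}

\subsection{Convexity of the $1$-cycle space}

\begin{theo}\label{qk-curves}
Let $S$ be a closed analytic subset of a component of $C_1(\T)$.
\begin{enumerate}
\item If all the irreducible components of the cycles of $S$ have geometric genus at most $1$, then $S$ is holomorphically convex. This applies to the irreducible component of $C_1(\T)$ containing the twistor lines.
\item The space $S$ is Stein if and only if it contains no compact analytic subset of positive dimension.
\end{enumerate}
\end{theo}

\begin{proof}
(1) For $C\in S$, let $Z$ be the component of $Z_C\cap S$ through $C$. We check $(*)$. By lemma \ref{fix}, $C_t=C'+E_t$ with $E_0$ horizontal.

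For small $t$, every irreducible component $\Gamma$ of $E_t$ satisfies $\int_\Gamma\gamma<0$. Otherwise a sequence of such components would converge to a non-zero cycle supported in $|E_0|$, with $\int\gamma\ge0$. This is impossible, because $\gamma=\nu\omega$ is negative on horizontal curves.

So $\vc$ has negative degree on $\Gamma$. On the normalisation $\tilde\Gamma$, the form $\theta$ is a holomorphic section of $K_{\tilde\Gamma}\otimes\vc$, which has negative degree since the genus is at most $1$. Hence $\Gamma$ is horizontal. Thus $E_t\in Z''$, and $C_t\in Z$ by continuity. Proposition \ref{criterion} applies.

The general member of the irreducible component containing the twistor lines is a rational curve. All its members therefore have rational irreducible components.

(2) The condition is clearly necessary. Assume that it holds. We check $(*)$ for $Z=\{C\}$. Use the test forms of $(x,\theta_0)$ at one point $x$ of every irreducible component of $C$, horizontal or not. They are controlled by lemma \ref{fix}. Lemma \ref{test} gives $C_t=C'+E_t$, and it shows that the branches of $E_t$ in the polydiscs centred on $C''$ are horizontal. As in the proof of lemma \ref{hor}, each irreducible component of $E_t$ meets one of these polydiscs for small $t$. So $E_t$ is horizontal, and $C_t$ lies in the compact analytic set $Z_C\cap S$. This set is finite, hence $C_t=C$. By proposition \ref{criterion}, $S$ is Stein.
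\end{proof}

\end{document}
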